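\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\title{\textbf{Codes defined by forms of degree $h$ on hermitian surfaces: the weights beyond S\o rensen's bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{flushleft}\textbf{Abstract}\end{flushleft}
Let $X$ be the non-degenerate hermitian surface of $PG(3,t^2)$. A surface of degree $h\le t$ contains at most
$$s_h=h(t^3+t^2-t)+t+1$$
rational points of $X$. For every $t$ and every $3\le h\le t$ we prove that the next two values are $s_h-(h-2)t$ and $s_h-(h-2)(t+1)$. This gives the second and third weights of the functional code $C_h(X)$, and we describe and count their codewords. Apart from finitely many pairs $(t,h)$, we also prove that a surface with more than $s_h-t(t-1)$ points on $X$ is either a union of tangent planes or an explicit smooth surface of degree $t^{1/2}+1$ or $t^{1/3}+1$.\\

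\noindent\textbf{Keywords:} functional codes, hermitian surface, S\o rensen's bound, second weight, generalized quadrangle.\\

\noindent\textbf{Mathematics Subject Classification:} 05B25, 11T71, 14G15, 51E12

\section{Introduction}
The functional code $C_h(X)$ of Lachaud \cite{L} is obtained by evaluating the forms of degree $h$ at the rational points of a projective variety $X$. Its small weights come from the sections of $X$ with many points. For the hermitian surface of $PG(3,t^2)$ and $h\le t$, S\o rensen \cite{S} conjectured that the largest section has $s_h$ points.

Edoukou \cite{E} proved this for $h=2$, in a stronger form: a quadric has either $s_2$ or at most $s_2-t(t-1)$ points on $X$. He thus obtained the second weight as well. The first five weights for $h=2$ are listed in \cite{ELX}. Beelen and Datta \cite{BD} proved the conjecture for $h=3$, and found the second weight in that degree for $t\ge4$. Beelen, Datta and Homma \cite{BDH} then proved the conjecture in general. They showed that a surface which is not a union of tangent planes falls short of $s_h$ by at least $t(t+1-h)$. Together with a count for arrangements of planes, this determines the next weights for $h$ up to about $t/2$. However, their gap decreases with $h$, and for $h=t$ it is only $t$.

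We show that the gap $t(t-1)$ found by Edoukou for quadrics persists in higher degree. Besides unions of tangent planes, the only surfaces inside this gap are two families of smooth surfaces coming from subfields (theorem \ref{main}). The value $t(t-1)$ is exact for $h=t$, and it is within $h-2$ of the best possible for every $h$. There are 77 pairs $(t,h)$, all with $t\le64$ not prime, for which we obtain only the gap $t(h-1)$. This is still enough to find the second and third weights, so these are determined without exception.

The plan is the following. Sections 2 and 3 contain the notations and the known facts. In section 4 we study unions of tangent planes and sections made of lines. In section 5 we bound the number of points case by case and arrive at the main theorem. Section 6 gives the consequences for the codes.

\section{Notations}
Let $t$ be a power of a prime $p$, let $q=t^2$, and let
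$$X:\ x_0^{t+1}+x_1^{t+1}+x_2^{t+1}+x_3^{t+1}=0 .$$
Points, lines, planes and forms are defined over $\F_q$. The polarity of $X$ is written $\perp$. For a non-zero form $f$ of degree $h$, with zero set $Z(f)$, we write $X_f$ for the set of rational points of $X\cap Z(f)$. The \emph{defect} of $f$ is
$$D(f)=s_h-|X_f| .$$
A \emph{tangent form} is an equation of a tangent plane $P^\perp$, $P\in X$. We call $f$ \emph{plane-free} if no tangent form divides it. Unless otherwise stated $h\le t$, and we put
$$\delta=t+1-h,\qquad K=t+h-1,\qquad k=h(t+1).$$

\section{Codes defined by forms on the hermitian surface}
The code $C_h(X)$ has length $(t^2+1)(t^3+1)$. For $h\le t$ the evaluation map is injective, so the dimension is $\binom{h+3}{3}$ (see \cite{E}). The codeword of $f$ has weight
\begin{equation}\label{weight}
w_1+D(f),\qquad\text{where } w_1=t^5-(h-1)(t^3+t^2-t).
\end{equation}

\subsection{Lines and planes}
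We use the following facts from \cite{BC,H}. A line meets $X$ in one point, or in $t+1$ points (a \emph{secant}), or lies on $X$ (a \emph{generator}). There are $(t+1)(t^3+1)$ generators, and no three of them form a triangle. A tangent plane $P^\perp$ cuts $X$ in the $t+1$ generators through $P$. Any other plane contains $t^3+1$ points of $X$.

Two points of $X$ are \emph{conjugate} if they lie on a generator. Otherwise they span a secant $L$, and $L^\perp$ is a secant skew to $L$. The $(t+1)^2$ lines joining $L\cap X$ to $L^\perp\cap X$ are generators. We call them the \emph{cells} of a \emph{grid}, whose \emph{rows} and \emph{columns} are the points of $X$ on the two secants. Every generator through a row or a column is a cell. Two cells can meet only at a common row or column.

\subsection{Curves on $X$}
By adjunction \cite[V.1]{Ha}, a generator has self-intersection $1-t$ on $X$, and an absolutely irreducible curve $\Gamma\subset X$ satisfies
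\begin{equation}\label{adj}
\Gamma^2\ge-2-(t-3)\deg\Gamma\ge-(t-1)\deg\Gamma .
\end{equation}
The form $\sum x_i^{t^3+1}$ vanishes on every generator and not on $X$. By comparing degrees, its divisor on $X$ is the sum of all the generators.

\section{Sections made of lines}
\subsection{Unions of tangent planes}
Let $\lambda$ be a tangent form with plane $\Pi$. Inclusion-exclusion gives
\begin{equation}\label{add}
D(f\lambda)=D(f)+|\Pi\cap X_f|-(t+1).
\end{equation}
Two distinct tangent planes meet in a secant or a generator. Hence $D(f\lambda)\ge D(f)$ if $f$ is not plane-free. If $\Pi$ contains a generator lying on $Z(f)$, then $D(f\lambda)\ge D(f)+t(t-1)$.

\begin{Proposition}\label{planes}
Let $3\le h\le t$, and let $f$ be the product of tangent forms at points $P_1,\dots,P_h$. Then $D(f)>(h-2)(t+1)$, unless the $P_i$ are distinct, pairwise non-conjugate, and one of the following holds.
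\begin{enumerate}
\item[(1)] They are collinear. Then $D(f)=0$.
\item[(2)] All but one are collinear, and they span a tangent plane. Then $D(f)=(h-2)t$.
\item[(3)] All but one are collinear, and they span a non-tangent plane. Then $D(f)=(h-2)(t+1)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
If two points are equal or conjugate, then $D(f)\ge t(t-1)>(h-2)(t+1)$. Otherwise add the planes one at a time. The plane $P_j^\perp$ meets the earlier ones in the secants $(P_iP_j)^\perp$, $i<j$. If these coincide, the defect does not change. If there are two of them, it increases by $t$ or $t+1$, according as their common point is on $X$ or not. If there are at least three, it increases by at least $2t-1$. This gives (1), and it gives (2) and (3) on starting with the point off the line.

In any other configuration there are four points, no three of them collinear. Starting with these, we get $D(f)\ge t+(2t-1)+(h-4)t>(h-2)(t+1)$.
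\end{proof}

\subsection{Split forms}
Let $T$ be the set of generators on $Z(f)$, which we call \emph{$T$-lines}. The \emph{multiplicity} $m_P$ of a point is the number of $T$-lines through it, and its \emph{mass} is $\omega_P=\max(m_P-1,0)$. The mass of a set is the sum of the masses of its points, and $\Delta$ is the total mass. A point is \emph{multiple} if $m_P\ge2$, and \emph{full} if $m_P=h$. If $f$ is plane-free, then $m_P\le h$ for all $P$.

\begin{definition}
The form $f$ is split if its divisor on $X$ is a sum of distinct generators, that is, if $|T|=k$.
\end{definition}

Let $f$ be split. Intersecting its divisor with a generator $\ell$ gives
\begin{equation}\label{tight}
\sum_{P\in\ell}\omega_P=K\quad(\ell\in T),\qquad\sum_{P\in\ell}m_P=h\quad(\ell\notin T).
\end{equation}
Thus $T$ is a tight set of the dual quadrangle (see \cite{M}). If $P$ is full, \eqref{tight} shows that \emph{every $T$-line meets a $T$-line through $P$}.

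Since $|X_f|=k(t^2+1)-\Delta$, we have $D(f)=\Delta-\Delta_0$, where $\Delta_0=K+2(h-1)t$. Therefore
\begin{align*}
D(f)\ge t(h-1)&\iff\Delta\ge\Delta_1:=3k-2K-3,\\
D(f)\ge t(t-1)&\iff\Delta\ge\Delta_2:=t^2+(2t+1)(h-1).
\end{align*}
The $T$-lines through a point of multiplicity $m\ge1$ cover a set of mass $W(m)=m(K+2-m)-1$. Likewise, counting the mass on the $T$-lines which meet a given $\ell\in T$, we get
\begin{equation}\label{oneline}
\Delta\ge K+K^2-\sum_{P\in\ell}\omega_P^2 .
\end{equation}

Suppose moreover that $f$ is plane-free. As in \cite{BDH}, we share the mass of each point among its lines. For $\ell\in T$ put
$$u(\ell)=\sum_{P\in\ell}\frac{\omega_P(h-m_P)}{m_P}\ge0 .$$
From $\sum_P\omega_Pm_P=kK$ we obtain
\begin{equation}\label{Du}
D(f)=\delta t+\frac1h\sum_{\ell\in T}u(\ell).
\end{equation}
So the inequality $\Delta\ge\Delta_2$ is equivalent to
\begin{equation}\label{goal}
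\sum_{\ell\in T}u(\ell)\ge h(h-2)t=(k-h)(h-2).
\end{equation}
Every plane contains at least $k/h=t+1$ points of $X_f$, so again $D(f\lambda)\ge D(f)$ in \eqref{add}.

\subsection{Subfield surfaces}
\begin{definition}
Let $t=r^2$ or $t=r^3$. A subfield surface is a surface
$$x_0x_1^r-x_1x_0^r+x_2x_3^r-x_3x_2^r=0,$$
written in coordinates in which $X$ is $x_0x_1^t-x_1x_0^t+x_2x_3^t-x_3x_2^t=0$. Its equation, of degree $h=r+1$, is called a subfield form.
\end{definition}

These surfaces are smooth. Put $\tau=t/r$, so that $x^t=x^r$ on $\F_\tau$. The generators defined over $\F_\tau$ are the $(r+1)(t+1)$ lines of a symplectic quadrangle if $t=r^2$, and of a hermitian quadrangle if $t=r^3$. Such subquadrangles are known examples of tight sets, see \cite{M}. All these lines lie on the subfield surface. So a subfield form $f$ is split, its multiple points are full, and \eqref{Du} gives
$$D(f)=t(t-r).$$
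We also have, for every tangent form $\lambda$,
\begin{equation}\label{subadd}
D(f\lambda)\ge t(t-1).
\end{equation}
Indeed, we may assume that the plane $\Pi$ of $\lambda$ contains no $T$-line. Then $\Pi$ is not defined over $\F_\tau$, so it contains at most $\tau+1$ multiple points. Hence $|\Pi\cap X_f|\ge k-r(\tau+1)$, and \eqref{add} gives \eqref{subadd}.

\section{The surfaces near S\o rensen's bound}
\subsection{$f$ is plane-free and not split}
\begin{Proposition}\label{nonsplit}
Let $f$ be plane-free and not split, and let $g$ be a product of at most $t-h$ tangent forms, possibly none. Then $D(fg)\ge t(t-1)$.
\end{Proposition}
\begin{proof}
By \eqref{add} it suffices to prove that $D(f)\ge t(t-1)$ and that, when $h<t$, we have $D(f)+|\Pi\cap X_f|\ge t^2+1$ for every tangent plane $\Pi$.

For $h=1$ we have $D(f)=t^2$ and $\Pi\cap X_f\ne\emptyset$.

For $h=2$ the first inequality is Edoukou's theorem \cite[Theorems 5.11 and 6.2]{E}. Let $t\ge3$. If $T=\emptyset$, counting along the generators gives $|X_f|\le2t^3+2$. Otherwise the quadric is a line, a cone, or a hyperbolic quadric with at most two generators in each regulus. By \cite[\S5]{E} it then has at most $t^2+1$, $2t^3+1$ or $t^3+3t^2-t+1$ points on $X$. In all cases $D(f)\ge2t^2-t-1\ge t^2+1$.

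Let $h\ge3$. We refine the count of \cite[\S3]{BDH}. Write the divisor of $f$ as $\Lambda+\Gamma+E$. Here $\Lambda$ is the sum of the $T$-lines, and $\Gamma$ is the sum of the other absolutely irreducible components having a rational point, each taken once. Put $j=\deg\Gamma$ and $e=\deg E$, so that $|T|=k-j-e$ and $j+e>0$. A component of $\Gamma$ meets all $t+1$ generators of some tangent plane, so its degree is at least $t+1$.

A point of $X_f$ off $\Lambda$ lies on $\Gamma$ and on $t+1$ generators outside $T$. So there are at most $((t^3+1)j-\Lambda\cdot\Gamma)/(t+1)$ such points, and
$$D(f)\ge(t^2+1)e+tj+\frac{\Lambda\cdot\Gamma}{t+1}+\Delta-\Delta_0 .$$
As $\Delta_0<2t^2$, we are done if $e\ge3$. If $e\le2$, then $E$ and $\Gamma$ have no common component, and \eqref{adj} gives
$$\Lambda\cdot\Gamma\le hj-\Gamma^2\le Kj,\qquad\Lambda\cdot E\le he-E^2\le he+(t-1)e^2 .$$
Moreover $h\Delta\ge\sum_P\omega_Pm_P=|T|K-\Lambda\cdot\Gamma-\Lambda\cdot E$. Substituting, and using $e+1\le h$, we find
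$$D(f)\ge\delta t+e\,t(t-1)+\frac{j(h-2)}{t+1}\Big(t+\frac{\delta(t-1)}{h}\Big).$$
This proves both inequalities if $e\ge1$. If $e=0$, then $j\ge t+1$, so $D(f)\ge t(t-1)$. If in addition $\delta\ge2$, it gives $D(f)\ge t(t-1)+j/h$. We conclude because $|\Pi\cap X_f|\ge|T|/h=t+1-j/h$.
\end{proof}

\subsection{Three lemmas on plane-free split forms}
In this subsection $f$ is split and plane-free. The first lemma is an argument on lacunary polynomials in the manner of R\'edei \cite{R}.

\begin{lemma}\label{redei}
To each $\ell\in T$ are attached a power $r\ge1$ of $p$ (its exponent), a multiple $e\ge r$ of $r$, and an integer $\beta=h-1-e\ge0$, with the following properties. Put $\tau=t/r$.
\begin{enumerate}
\item[(a)] For $P\in\ell$ we have $\omega_P=\beta_P+r\varepsilon_P$, with integers $\beta_P\ge0$ of sum $\beta$, and $0\le\varepsilon_P\le e/r$. The surface $Z(f)$ is singular at $P$ exactly when $\beta_P>0$. The points with $\varepsilon_P>0$, called the roots of $\ell$, number at least $(t-e)/r+2$.
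\item[(b)] $\displaystyle u(\ell)\ge\frac{e\beta}{e+1}+\frac{(t-e)(h-1-r)}{r+1}$.
\item[(c)] If $e=r$, then $\F_\tau\subset\F_q$, and the roots form $\mathbb P^1(\F_\tau)$ in a suitable coordinate on $\ell$.
\item[(d)] If $\ell$ has two full points, then $\beta=0$ and $p$ does not divide $e/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates in which $\ell$ is $x_2=x_3=0$ and $X$ is $x_0^tx_2+x_0x_2^t+x_1^tx_3+x_1x_3^t=0$. Write $f\equiv x_2A+x_3B$ modulo $(x_2,x_3)^2$, with binary forms $A,B$ in $x_0,x_1$ of degree $h-1$. On $X$, to first order along $\ell$, the vector $(x_2,x_3)$ is proportional to $(x_1^t,-x_0^t)$. So the divisor $\sum\omega_PP$ cut on $\ell$ by the other $T$-lines is the divisor of $Ax_1^t-Bx_0^t$.

Let $G=\gcd(A,B)$, with divisor $\sum\beta_PP$. The map $(A:B)$ is not constant, since no mass reaches $t$. We can therefore write $A=GA_1^r$ and $B=GB_1^r$, where $\psi=(A_1:B_1)$ is separable of degree $e/r$. Let $\sum\varepsilon_PP$ be the divisor of $A_1x_1^\tau-B_1x_0^\tau$. At a root, $\psi$ agrees with $(x_0^\tau:x_1^\tau)$ to order exactly $\varepsilon_P<\tau$, so its ramification index is $\varepsilon_P$. The Hurwitz formula \cite[IV.2]{Ha} gives $\sum(\varepsilon_P-1)\le2e/r-2$, the sum being over the roots. Since $\sum\varepsilon_P=\tau+e/r$, this proves (a).

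By (a), the sequence of masses on $\ell$ is majorized by $(h-1,e,r,\dots,r)$, with $(t-e)/r$ final entries $r$. The function $\omega(h-1-\omega)/(\omega+1)$ is concave and vanishes at $0$, whence (b).

In (c) the map $\psi$ has degree one. Take a coordinate $x$ in which three roots are $0,1,\infty$. The equation of the roots becomes $x^\tau=\psi_1(x)$, where $\psi_1$ has degree one and fixes $0,1,\infty$. So it is $x^\tau=x$, and all its solutions are rational because they are multiple points.

In (d), both full points have $\beta_P=\beta$ and $\varepsilon_P=e/r$. Thus $\beta=0$. If $p$ divided $e/r$, each of them would contribute at least $e/r$ to the different of $\psi$, whose degree is $2e/r-2$.
\end{proof}

Let $x,x'$ be two $T$-lines through a point $Q$ of multiplicity $m$, and put $\sigma=K+1-m$. The \emph{foot} of a $T$-line not through $Q$ is its intersection with $Q^\perp$. Counted with repetition, a $T$-line through $Q$ carries $\sigma$ feet, and any other generator through $Q$ carries $h-m\le\sigma$ feet. Let $T^*$ be the set of the $k-m-2\sigma$ lines whose foot is not on $x\cup x'$.

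Choose sets $\mathcal A\subset x\setminus\{Q\}$ and $\mathcal A'\subset x'\setminus\{Q\}$ of multiple points. For $z\in T^*$, let $\mu(z)$ be the number of pairs $(A,A')\in\mathcal A\times\mathcal A'$ such that the line $AA'$ contains the foot of $z$. Let $\eta$ be the mass of the points lying on no $T$-line through a point of $\{Q\}\cup\mathcal A\cup\mathcal A'$.

\begin{lemma}\label{two}
With these notations,
$$\Delta\ge m-1+m\sigma+\eta+\sum_{A\in\mathcal A\cup\mathcal A'}\omega_A(K-\omega_A)-\sum_{\mathcal A\times\mathcal A'}\min(\omega_A,\omega_{A'})-\sum_{z\in T^*}\mu(z).$$
\end{lemma}
\begin{proof}
Let $V(A)$ be the set of points off $Q^\perp$ on the $T$-lines with foot $A$. It has mass $\omega_A(K-\omega_A)$. The sets $V(A)$, $A\in\mathcal A$, are disjoint, and so are the sets $V(A')$, $A'\in\mathcal A'$. It remains to bound the mass of $V(A)\cap V(A')$.

This set lies on the secant $(AA')^\perp$, so a $T$-line contains at most one of its points. In particular it has at most $\min(\omega_A,\omega_{A'})$ points. Through each of them pass one line with foot $A$, one with foot $A'$, and otherwise only lines of $T^*$ with foot on $AA'$. So its mass is at most $\min(\omega_A,\omega_{A'})$ plus the number of such lines of $T^*$.
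\end{proof}

\begin{lemma}\label{nodes}
Let $t=r^2$ and $h=r+2$, with $r\ge2$. Let $\mathcal N$ be a set of at least $r+2$ full points. Suppose that each of them lies on a $T$-line with masses $(r+1,r,\dots,r)$ and is conjugate to no other full point. If all the $T$-lines through some $P\in\mathcal N$ have these masses, then $\Delta\ge\Delta_2$.
\end{lemma}
\begin{proof}
Take the grid having as rows $P$ and another point of $\mathcal N$. Exactly $h$ columns have positive multiplicity. They are multiple points on the $T$-lines through $P$, so their multiplicity is $r+1$. By \eqref{tight}, a row which is not full has multiplicity at most $1$. So if there are $i$ full rows, there are $h(r+1-i)$ rows of multiplicity $1$. If $i\le r$, the mass on the $T$-cells gives
$$\Delta\ge i(k-1)+h(r+1-i)K-hr^2\ge r(k-1)+hK-ht=\Delta_2+3r+1 .$$
Suppose $i=r+1$. Take $P'\in\mathcal N$ which is not a row, and a $T$-line $z$ through $P'$ with exactly $r+1$ multiple points. It contains no full row, so it is not a cell. It therefore meets the $T$-lines through the $r+1$ full rows in $r+1$ distinct points. One of these is $P'$, which is then conjugate to a full point, a contradiction.
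\end{proof}

\subsection{$f$ is plane-free and split, with $h\le t-t/p$}
\begin{Proposition}\label{low}
In this case $D(f)\ge t(t-1)$, or $f$ is a subfield form.
\end{Proposition}
\begin{proof}
Call a $T$-line \emph{bad} if $u(\ell)<h-2$. By \eqref{goal} we may assume that there is one. Let $r,e,\beta,\tau$ be its invariants. Since $t-e>t/p\ge r$, we have $t-e\ge2r$.

Lemma \ref{redei}(b) excludes $r=1$. It also excludes $e\ge2r$. Indeed, in that case it gives $u\ge h-2$ when $t-e\ge3r$ or $h\ge2r+2$. The remaining possibility, $t=4r$ and $h=2r+1$, is outside our range. So $e=r\ge2$ and $\tau\ge3$, and (b) becomes $t\beta/(r+1)<r+\beta-1$, that is,
\begin{equation}\label{beta}
\beta(t-r-1)<r^2-1 .
\end{equation}
This implies $\beta\le r/(\tau-1)\le r/2$, so $r\le h-1<2r$.

Call the $T$-lines of exponent $r$ \emph{special}. They all have $e=r$, and they include all the bad lines. The other $T$-lines have exponent at most $r/2$. By lemma \ref{redei}(c), $t^2$ is a power of $\tau$. Hence $r\ge p\tau$, or $t=r^2$ with $r\ge3$, or $t=r^3$. In view of \eqref{beta}, four cases remain.

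\paragraph{(i) $r\ge p\tau$.}
Suppose first that two special lines have a common root $Q$. Apply lemma \ref{two}, with $\mathcal A$ and $\mathcal A'$ the sets of their other roots. In suitable coordinates of $Q^\perp$ we have $Q=(1:0:0)$, and these roots are $(v:1:0)$ and $(v':0:1)$ with $v,v'\in\F_\tau$. A foot $(y:1:c)$ is on the line joining them when $y=v+cv'$. So $\mu\le\tau$, and $\mu\le1$ unless $c\in\F_\tau^*$. It follows that $\sum\mu(z)\le|T^*|+(\tau-1)^2\sigma$.

The first sum in the lemma is at least $2\tau r(K-r)=2t(t+\beta)$, and the second is at most $\tau\sigma$. With $\alpha=h-m\le\beta$ and $\nu=\tau^2-\tau-1$, we obtain
$$\Delta-\Delta_2\ge t(t-2r-\nu-\alpha)+\alpha(m-\nu-2).$$
If $\tau=3$, then $r\ge9$ and $\alpha\le(r-1)/2$, so both terms are non-negative. If $\tau\ge4$, then $\nu\le t/2$ and $\alpha\le r/3$. The right side is then at least $t((\tau-\frac52)r-\nu)\ge t(\tau^2-4\tau+1)>0$.

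Suppose now that no two special lines have a common root. The roots of each have mass at least $t+r$, and $\Delta_2<2(t+1)(t+r)$. So we may assume that there are fewer than $2(t+1)$ special lines. Here $r\ge8$, and any other $T$-line has
$$u\ge\frac{3r}2\cdot\frac{h-1-r/2}{r/2+1}\ge\frac{3r^2h}{2(r+1)(r+2)}\ge h .$$
There are at least $(h-2)(t+1)$ of these, which gives \eqref{goal}.

\paragraph{(ii) $t=r^2$ and $h=r+2$.}
The masses on a special line are $(r,\dots,r,1)$ or $(r+1,r,\dots,r)$. Only the second kind is bad, and it has $u=h-2-r/(r+1)$. Let $\mathcal N$ be the set of full points on bad lines. These are singular points of $Z(f)$. So a $T$-line through $P\in\mathcal N$ has $e\le r$, and by lemma \ref{redei}(d) it has no other full point. If it is not bad, it is not special, and (b) gives $u\ge t-r\ge(h-2)+r$. This excess compensates for all the bad lines through $P$.

Hence \eqref{goal} holds if every point of $\mathcal N$ is on a $T$-line which is not bad. It also holds if $|\mathcal N|\le r+1$, since the total shortfall of the bad lines is then at most $hr=h(h-2)$. In the remaining case lemma \ref{nodes} applies.

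\paragraph{(iii) $t\in\{r^2,r^3\}$, $h=r+1$, and some multiple point is not full.}
Call such points \emph{short}, and let $Q$ be one of largest multiplicity $m$. A $T$-line containing a short point is not special, so by lemma \ref{redei}(d) it has at most one full point. Its short points thus have mass at least $t$, and $u\ge t(h-m)/m$.

Counting the $T$-lines through $Q$, and those which meet them in other short points, we find at least $m(t+2-m)$ such lines. So $\sum u\ge t(h-m)(t+2-m)$. This is at least $t(r^2-1)$, as \eqref{goal} requires, if $m<r$ or $t=r^3$. If $m=r$ and $t=r^2$, we use instead the bound $u\ge(t-r)r/(r+2)$ from (b). Then \eqref{goal} follows from $r(r^2-r+2)\ge(r+1)(r+2)$, which holds since $r\ge3$.

\paragraph{(iv) $t\in\{r^2,r^3\}$, $h=r+1$, and all multiple points are full.}
The multiple points and the $T$-lines now form a generalized quadrangle of order $(\tau,r)$, and all $T$-lines are special. Take an ordinary quadrangle in it, with consecutive vertices given by vectors $e_0,e_2,e_1,e_3$. Scale $e_2$ so that the multiple points of $e_0e_2$ are its $\F_\tau$-points. The secant $e_0e_1$ contains $h\ge3$ multiple points, and we scale $e_1$ so that $e_0+e_1$ is one of them. After scaling $e_3$, the equation of $X$ is $x_0x_1^t-x_1x_0^t+x_2x_3^t-x_3x_2^t=0$.

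The multiple points and $T$-lines defined over $\F_\tau$ form a subquadrangle. It has a line with $\tau+1$ points, and at least three lines through $e_2$. So its order is $(\tau,r')$ with $r'\ge2$. By the dual of \cite[2.2.1]{PT}, either $r'=r$ or $r\ge\tau r'$. As $\tau\ge r$, we get $r'=r$. So every $T$-line is defined over $\F_\tau$, and $f$ has the same divisor on $X$ as a subfield form. Since $h\le t$, the two forms are proportional.
\end{proof}

\subsection{$f$ is plane-free and split, with $t/2<h<t$ and $t\ge81$}
\begin{Proposition}\label{large}
In this case $D(f)\ge t(t-1)$.
\end{Proposition}
\begin{proof}
Suppose that $\Delta<\Delta_2$. Then $\Delta<(t+1)M$, where $M=t+2h-3=3h+\delta-4$. Note that $2\le\delta\le h$ and $h\ge41$.

Consider a grid with $g=c(t+1)$ cells in $T$, with row sums $a_i$ and column sums $b_j$. As for every square $0$-$1$ matrix of order $t+1$, we have $\sum a_i^2+\sum b_j^2\le g(t+1+c)$. Also $a_i,b_j\le h$. The mass on the $T$-cells gives
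\begin{align*}
\Delta&\ge2g-2(t+1)+\sum_{T\text{-cells}}(K+2-a_i-b_j)\\
&\ge(t+1)\big(c\,(2+\max(h-c,\delta))-2\big).
\end{align*}
The last factor is at least $5(h-3)-2\ge M$ if $5\le c\le h-3$. It is at least $(h-3)(\delta+2)-2\ge M$ if $c\ge h-3$. So every grid has fewer than $5(t+1)$ cells in $T$.

Let $S_P$ be the union of the $T$-lines through $P$. Its mass $W(m_P)$ lies between $tm_P$ and $k$. For $P\ne P'$, the set $S_P\cap S_{P'}$ lies on one generator or among the columns of one grid, so its mass is at most $5(t+1)$. Put $\varphi(Y)=\sum\omega_Pm_P$, summed over the $P$ with $Y\in S_P$. Using $\sum\omega_Pm_P=kK$ and $\omega_Pm_P\le hK/2$, we get
$$\sum_Y\omega_Y\varphi(Y)^2\le\tfrac{11}2(t+1)(kK)^2,\qquad\sum_Y\omega_Y\varphi(Y)\ge t\sum_P\omega_Pm_P^2\ge\frac{t(kK)^2}{\Delta}.$$
By the Cauchy-Schwarz inequality, $(tkK)^2\le\frac{11}2(t+1)\Delta^3$. Hence
$$\frac{11}2\Big(1+\frac1t\Big)^2>\frac{h^2K^2}{M^3}\ge\frac{h^2(t+h)^2}{(t+2h)^3}\ge\frac{9t}{128},$$
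which is false for $t\ge81$.
\end{proof}

\subsection{A $T$-line has two points of multiplicity at least $h$}
Let $f$ be split of degree $h\ge3$, and put $n=h-1$. Suppose that $\ell\in T$ contains points $P\neq R$ with $m_R=h$, and with $m_P=t+1$ or $m_P=h=t$. Let $T'$ be the set of the $nt$ lines of $T$ skew to $\ell$.

Each $z\in T'$ meets a $T$-line through $P$ in a point $A$, and a $T$-line through $R$ in a point $B$. Let $a,b$ be the masses of $A,B$. The set $P^\perp\cup R^\perp$ has mass $K+2nt=\Delta_0$. So $D(f)$ is the mass of the remaining points, which we call \emph{outer}. The outer points of $z$ have mass
$$\rho(z)=(n-a)+(t-b).$$

The line $z$ is a cell of the grid with rows on $RA$ and columns on $PB$. The lines of $T'$ in this grid form the \emph{block} $\gamma$ of $z$, and the blocks partition $T'$. We regard $\gamma$ as a subset of an array with $t$ rows (those other than $R$) and $n$ columns (those other than $P$ which are joined to $R$ by a $T$-line). The row sums $a$ and the column sums $b$ are the masses of the corresponding points. By \eqref{tight},
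\begin{equation}\label{zero}
a+b\le n-1\quad\text{at a cell outside $\gamma$ with }a,b\ge1 .
\end{equation}
Two lines of $\gamma$ have no common outer point, so
\begin{equation}\label{block}
D(f)\ge\sum_{z\in\gamma}\rho(z)=\sum_{\rm rows}a(n-a)+\sum_{\rm columns}b(t-b).
\end{equation}

\begin{lemma}\label{array}
Suppose that a block has a complete row and a complete column, or that it has no complete column and contains a line with $a+b\ge t+1$. Then $D(f)\ge nt$, unless the block consists of $t-1$ or $t$ complete rows.
\end{lemma}
\begin{proof}
Call a row or column partial if it is neither empty nor complete. A partial row contributes at least $n-1$ to \eqref{block}, and a partial column at least $t-1$. Recall that $2\le n\le t-1$.

Under the first hypothesis, take a cell outside the block, with sums $a,b$. By \eqref{zero},
$$D(f)\ge(t-b)(n-1)+(n-a)(t-1)\ge nt-1+b(t-n)\ge nt .$$

Under the second hypothesis we have $a,b\ge2$. If no row is complete, then
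$$D(f)\ge b(n-1)+a(t-1)\ge(t+1)(n-1)+2(t-n)\ge nt .$$
If $i\ge1$ rows are complete, all the columns are partial and contribute at least $n(t-1)$. Two partial rows then suffice. With exactly one partial row, the column sums $i$ and $i+1$ both occur. We then reach $nt$ unless $i=1$, $t=3$ and $n=2$, which \eqref{zero} forbids. With no partial row and $2\le i\le t-2$, we get $ni(t-i)\ge nt$.
\end{proof}

\begin{lemma}\label{step}
Let $f=f'\lambda$ be split of degree $h\ge3$, where $\lambda$ is a tangent form and $f'$ is not a product of tangent forms. If $D(f')\ge t(h-2)$, then $D(f)\ge t(h-1)$.
\end{lemma}
\begin{proof}
Let $P^\perp$ be the plane of $\lambda$. Then $P\notin X_{f'}$, and each generator through $P$ meets $X_{f'}$. If $|P^\perp\cap X_{f'}|\ge2t+1$, we use \eqref{add}. Otherwise two of these generators meet $X_{f'}$ in single points $R$ and $R'$, and $m_R=m_{R'}=h$. Take $\ell=PR$. The point $R'$ gives a complete row of a block.

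If $Z(f')$ contains a tangent plane $V^\perp$, this plane passes through $R$ and $R'$. So $V$ gives a complete column of the same block. The block is not the whole array, since $f$ is not a product of tangent forms, and lemma \ref{array} applies.

If $f'$ is plane-free, the points off $P^\perp$ have mass at most $n-1\le t-2$. By lemma \ref{array} we may assume that $a+b\le t$, that is $\rho(z)\ge n$, for all $z\in T'$. Then each $z$ has at least two outer multiple points. Share the mass of every outer point equally among its $T$-lines. Each $z\in T'$ receives at least $1$, so $D(f)\ge nt$.
\end{proof}

\begin{lemma}\label{twofull}
Let $f$ be split and plane-free of degree $h=t\ge3$. If a $T$-line has two full points, then $D(f)\ge t(t-1)$.
\end{lemma}
\begin{proof}
Let $P,R$ be these points. Here $n=t-1$, and no block has a complete column. The line $PR$ meets exactly one $T$-line $y$ away from $P$ and $R$, and the outer points of $y$ have mass $2n$.

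Suppose that a block consists of $n$ complete rows. Its lines have $\rho=1$ and give $n^2$ outer double points. The other $n$ lines of $T'$ have $a=b=1$. So the sum of $\omega_Ym_Y$ over the outer points is $n^2+n(2n-1)+2n$. After removing those $n^2$ double points, a sum $nt$ remains, which accounts for a mass at least $n$. Thus $D(f)\ge n^2+n=nt$.

By lemma \ref{array} we may now assume that $\rho(z)\ge n$ on $T'$. By \eqref{block} we may then assume that every block has at most $n$ lines. Share the mass of every outer point equally among its $T$-lines. The line $y$ receives more than $1$. A line of $T'$ receives at least $1-1/t$, and at least $\frac32-\frac1t$ if $\rho>n$. If $j$ lines have $\rho>n$, then $D(f)>n^2+1+j/2$. So we may assume that $j<2n-4$, and in particular $n\ge3$.

If $\rho(z)=n$, the row and the column of $z$ already contain $a+b-1=n$ lines, so they make up its block. Call this block straight if $a=1$ or $b=1$. If it is not straight, $z$ is its only line with $\rho=n$. With $i$ straight blocks we therefore have $j\ge(n-1)(n+1-i)$. Hence $i\ge n\ge3$.

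Each $T$-line through $R$, other than $PR$, meets $n+1$ lines of $T'$. It receives a point of mass $1$ from every straight row. So if there is a straight column, there is at most one straight row, and conversely. By symmetry we may assume that all straight blocks are rows. Then a $T$-line through $R$ has masses $(n,1,\dots,1)$, and \eqref{oneline} gives $\Delta\ge3t^2-t-1=\Delta_2$.
\end{proof}

\subsection{$f$ is plane-free and split, of any degree $h\le t$}
\begin{Proposition}\label{all}
In this case $D(f)\ge t(h-1)$.
\end{Proposition}
\begin{proof}
By \eqref{Du} we may assume that $h>t/2+1$, so that $f$ is not a subfield form. By proposition \ref{low} we may then assume that $h>t-t/p$. So $h=t\in\{3,4,5\}$, or $K\ge13$. When $h=t$, lemma \ref{twofull} allows us to assume that no $T$-line has two full points.

For $t=3$, every $T$-line has at least three double points, so $u\ge\frac32$ and \eqref{goal} holds.

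For $t=4$, let $n_i$ be the number of points of multiplicity $i$. Then $n_2+3n_3+6n_4=70$, $n_4\le5$ and $\Delta=35+(n_2+n_3)/2$. So $\Delta\ge43=\Delta_1$, unless $(n_2,n_3,n_4)=(1,13,5)$. In that case all $T$-lines but two have masses $(3,2,2)$, and lemma \ref{nodes} applies with $r=2$.

From now on $K=9$ or $K\ge13$. All masses are at most $(K-1)/2$, so each $T$-line $\ell$ has $n(\ell)\ge3$ multiple points. If $n(\ell)=3$, none of them is double, since otherwise $h=t$ and the other two are full. Let each line with $n(\ell)=3$ \emph{mark} one of its multiple points of least mass.

\paragraph{(i) No point is marked twice.}
Let each multiple point share one unit of charge equally among those of its $T$-lines which have not marked it. A point of mass $\omega$ gives each line at most $1/\max(2,\omega)$. It gives exactly $1/(\omega+1)$ if $\omega>K/3$. Now $\Delta$ equals $\sum n(\ell)$ minus the number of multiple points. So to get $\Delta\ge\Delta_1$ it suffices that each line receive at most $n(\ell)-3+\theta$, where
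$$\theta=\frac{2K+3}{k}>\frac8{K+3}.$$
Let $\omega_1\ge\omega_2\ge\cdots$ be the masses on $\ell$.
\begin{itemize}
\item If $n(\ell)\ge6$, the charge is at most $n(\ell)/2$. If $n(\ell)=5$, it is at most $2+5/K$.
\item If $n(\ell)=3$, it is at most $1/\omega_1+2/(K-\omega_1)\le6/K\le8/(K+3)$.
\item Let $n(\ell)=4$ and $K\ge13$. If $\omega_3\ge3$, the charge is at most
$$\frac1{\omega_1}+\frac3{K-\omega_1}+\frac56\le\frac8K+\frac56 .$$
If $\omega_3\le2$, then $\omega_1+\omega_2\ge K-4$, and the charge is at most $\frac2{K-1}+\frac2{K-7}+1$. Both bounds are at most $1+8/(K+3)$.
\item Let $n(\ell)=4$ and $K=9$, so that $\theta=7/10$. The types $(4,3,1,1)$, $(4,2,2,1)$ and $(3,3,2,1)$ receive at most $17/10$. If the type $(3,2,2,2)$ occurs, \eqref{oneline} gives $\Delta\ge69=\Delta_1$ directly.
\end{itemize}

\paragraph{(ii) Two lines $x,x'$ mark the same point $Q$.}
Here $m=m_Q\ge3$. Apply lemma \ref{two} to the other multiple points $A,B$ of $x$ and $A',B'$ of $x'$. Let $d$ be the larger of $|\omega_A-\omega_B|$ and $|\omega_{A'}-\omega_{B'}|$. Each pair has total mass $\sigma$, and the four masses lie between $m-1$ and $h-1$. So
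$$d\le m-1-\delta,\qquad\sigma\ge2m-2+d .$$
The first sum in the lemma is at least $2(m-1)\sigma+\sigma^2-d^2$, and the second is at most $2\sigma-d$. The third is $|T^*|+N_2-N_0$, where $N_i$ counts the lines with $\mu=i$. Using $4k=(\sigma+m+1)^2-\delta^2$, we get $\Delta-\Delta_1\ge G-\kappa$, where
$$G=(m-2)(\sigma-m)-d(d-1)+\delta^2-1,\qquad\kappa=N_2-N_0-\eta .$$

The lines counted by $N_2$ have their foot at one of the diagonal points $Y_1=AA'\cap BB'$ and $Y_2=AB'\cap BA'$. If $p=2$, these points are collinear with $Q$, so $N_2\le\sigma$.

If $p$ is odd, we claim that $\kappa\le t\le\sigma$. Unless both $Y_i$ are feet, we have $N_2\le h-1$. If both are feet, they lie on different generators through $Q$, and $L=(Y_1Y_2)^\perp$ is a secant through $Q$. Each of the $N_2$ lines passes through one of the $t$ other points of $L\cap X$, and at most two pass through the same point. So at least $N_2-t$ of these points are multiple. They are counted in $\eta$, because $Y_1Y_2$ contains none of $A,B,A',B'$. This proves the claim.

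It remains to check that $G\ge\kappa$.
\begin{itemize}
\item If $m\ge5$, then $G-\sigma\ge(m-3)(2m-2+d)-m(m-2)-d(d-1)\ge m^2-6m+6>0$.
\item If $m=4$ and $K\ge13$, then $G\ge2\sigma-10\ge\sigma$.
\item If $m=3$ and $\delta\ge2$, then $d=0$ and $G\ge\sigma$.
\item If $m=3$ and $h=t\ge7$, then $G=\sigma-3=2t-6$. For odd $t$ this is at least $t$. For even $t$, each of the $t-2$ generators through $Q$ outside $T$ carries $t-3$ feet, and meets the lines $AA',AB',BA',BB'$ in at most four points. So it contributes at least $t-7\ge1$ to $N_0+\eta$, and $\kappa\le\sigma-3$.
\item If $h=t=5$, then $m\in\{3,4\}$ and $G=4$. By lemma \ref{redei}(a), the line $x$ has $r=1$, $e=4$ and $\beta=0$. So $Z(f)$ is smooth at $Q$, with tangent plane $Q^\perp$, and it does not contain $L$. Thus $L$ has at most four points of $Z(f)$ besides $Q$, and the proof of the claim gives $\kappa\le4$.\qedhere
\end{itemize}
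\end{proof}

\subsection{The main theorem}
Call a pair $(t,h)$ \emph{residual} if $t\le64$ and $t-t/p<h<t$. There are 77 such pairs, with $t\in\{4,8,9,16,25,27,32,49,64\}$.

\begin{theorem}\label{main}
Let $2\le h\le t$, and let $f$ be a non-zero form of degree $h$ which is not a product of $h$ tangent forms with distinct planes. Then
$$|X_f|\le h(t^3+t^2-t)+t+1-t(h-1).$$
If $(t,h)$ is not residual, then either
$$|X_f|\le h(t^3+t^2-t)+t+1-t(t-1),$$
or $f$ is a subfield form, in which case $|X_f|=ht^3+(h-1)t^2+1$.
\end{theorem}
\begin{proof}
A product of tangent forms with a repeated plane has defect at least $t(t-1)$, by \eqref{add}. So write $f=f_0\lambda_1\cdots\lambda_i$, where $f_0$ is plane-free of positive degree and the $\lambda_j$ are tangent forms. By proposition \ref{nonsplit} we may assume that $f_0$ is split.

Then $D(f_0)>0$, and the defect does not decrease as the $\lambda_j$ are added. If $f$ is not split, one of the added planes contains a generator already present, and $D(f)\ge t(t-1)$. If $f$ is split, proposition \ref{all} and lemma \ref{step} give $D(f)\ge t(h-1)$. This proves the first assertion, and also the second when $h=t$.

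If $h<t$ and $(t,h)$ is not residual, then proposition \ref{low} or proposition \ref{large} applies to $f_0$. So $D(f_0)\ge t(t-1)$, or $f_0$ is a subfield form. In the latter case either $f=f_0$ or \eqref{subadd} applies.
\end{proof}

\begin{Remark}
The gap $t(t-1)$ is attained for $h=2$ by \cite{E}, and it is attained for $h=t$ as follows. Take $P\in X$ and points $P_0,\dots,P_t\ne P$, one on each generator through $P$, with exactly $t$ of them collinear. The product of their tangent forms has defect $t(t-1)$, by the computation in proposition \ref{planes}(2). On $P^\perp$ it is proportional to the equation of $X$. Modulo that equation it is therefore $\lambda f$, where $\lambda$ is the tangent form at $P$ and $\deg f=t$. The divisor of $f$ consists of the generators through the $P_i$ other than the lines $PP_i$. No $t+1$ of them are concurrent, so $f$ is plane-free. Since $P^\perp\cap X_f=\{P_0,\dots,P_t\}$, formula \eqref{add} gives $D(f)=t(t-1)$.

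For any $h$, take the tangent planes at $h-1$ points of a secant, and a non-tangent plane containing that secant. The defect is $t(t-1)+h-2$. So the second bound of the theorem cannot be lowered by more than $h-2$. We do not know whether it holds for all the residual pairs.
\end{Remark}

\section{The first three weights of the codes $C_h(X)$}
For $h=2$ these weights are given in \cite{E,ELX}. In the next two theorems, the statements on the first weight are those of \cite{BDH}.

\begin{theorem}
For every prime power $t$ and every $3\le h\le t$, the three smallest non-zero weights of $C_h(X)$ are
\begin{gather*}
w_1=t^5-(h-1)(t^3+t^2-t),\\
w_2=w_1+(h-2)t,\qquad w_3=w_1+(h-2)(t+1).
\end{gather*}
\end{theorem}

\begin{theorem}
The codewords of weights $w_1$, $w_2$ and $w_3$ are exactly those given by the unions of $h$ tangent planes of types (1), (2) and (3) of proposition \ref{planes}, respectively.
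\end{theorem}
\begin{proof}[Proof of both theorems]
We have $t(h-1)>(h-2)(t+1)$. So by theorem \ref{main}, a form of defect at most $(h-2)(t+1)$ is a product of tangent forms. It remains to apply proposition \ref{planes} and \eqref{weight}. The count below shows that the three types occur.
\end{proof}

\begin{theorem}
Let $3\le h\le t$. Put $S=t^4(t^2+1)(t^2-t+1)$, and let $\epsilon=3$ if $h=3$ and $\epsilon=1$ otherwise. The numbers $A_i$ of codewords of weight $w_i$ are
\begin{align*}
A_1&=(t^2-1)\,S\binom{t+1}{h},\\
A_2&=\frac1\epsilon\,(t^2-1)^2(t+1)(t+2-h)\,S\binom{t+1}{h-1},\\
A_3&=\frac1\epsilon\,(t^2-1)^2\,t^2(t-1)\,S\binom{t+1}{h-1}.
\end{align*}
\end{theorem}
\begin{proof}
Each set of $h$ tangent planes gives $t^2-1$ codewords. A point of $X$ is non-conjugate to $t^5$ others, so the number of secants is $S$. This gives $A_1$.

Now fix $h-1$ points of $X$ on a secant $L$. Each of the $t+1$ tangent planes through $L$ contains $(t+2-h)(t^2-1)$ points of $X$ off $L$ which are conjugate to none of them. Each of the $t^2-t$ other planes through $L$ contains $t^3-t$ points of $X$ off $L$, and none of these is conjugate to a point of $L\cap X$. Every configuration of type (2) or (3) is obtained $\epsilon$ times in this way.
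\end{proof}

For $h=3$ and $t\ge4$ we recover the second largest section, with $3(t^3+t^2-t)+1$ points, found by Beelen and Datta \cite{BD}.

\begin{thebibliography}{99}
\bibitem{BD} P. Beelen and M. Datta, Maximum number of points on intersection of a cubic surface and a non-degenerate Hermitian surface, Moscow Math. J. 20 (2020), 453--474.
\bibitem{BDH} P. Beelen, M. Datta and M. Homma, A proof of S\o rensen's conjecture on Hermitian surfaces, Proc. Amer. Math. Soc. 149 (2021), 1431--1441.
\bibitem{BC} R. C. Bose and I. M. Chakravarti, Hermitian varieties in a finite projective space $PG(N,q^2)$, Canad. J. Math. 18 (1966), 1161--1182.
\bibitem{E} F. A. B. Edoukou, Codes defined by forms of degree 2 on Hermitian surfaces and S\o rensen's conjecture, Finite Fields Appl. 13 (2007), 616--627; arXiv:math/0612231.
\bibitem{ELX} F. A. B. Edoukou, S. Ling and C. Xing, Structure of functional codes defined on non-degenerate Hermitian varieties, J. Combin. Theory Ser. A 118 (2011), 2436--2444.
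\bibitem{Ha} R. Hartshorne, Algebraic Geometry, Springer, 1977.
\bibitem{H} J. W. P. Hirschfeld, Finite Projective Spaces of Three Dimensions, Clarendon Press, Oxford, 1985.
\bibitem{L} G. Lachaud, Number of points of plane sections and linear codes defined on algebraic varieties, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 77--104.
\bibitem{M} K. Metsch, Small tight sets in finite elliptic, parabolic and Hermitian polar spaces, Combinatorica 36 (2016), 725--744.
\bibitem{PT} S. E. Payne and J. A. Thas, Finite Generalized Quadrangles, 2nd ed., European Mathematical Society, 2009.
\bibitem{R} L. R\'edei, Lacunary Polynomials over Finite Fields, North-Holland, 1973.
\bibitem{S} A. B. S\o rensen, Rational points on hypersurfaces, Reed-Muller codes and algebraic-geometric codes, Ph.D. thesis, Aarhus, 1991.
\end{thebibliography}
\end{document}
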